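\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\weakc}{\stackrel{\mathrm d}{\longrightarrow}}
\newcommand{\probc}{\stackrel{\mathrm P}{\longrightarrow}}
\newcommand{\dghp}{d_{\mathrm{GHP}}}
\newcommand{\dpr}{d_{\mathrm{Pr}}}
\newcommand{\unif}{\mathrm{unif}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[MST of random $3$-regular graphs: a short proof]{A short proof of the scaling limit of the minimal spanning tree of a random $3$-regular graph}
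\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05, 05C80}
\keywords{Minimal spanning tree, random regular graph, configuration model, kernel, Gromov--Hausdorff--Prokhorov distance}

\begin{abstract}
Addario-Berry and Sen proved that the minimal spanning tree of a random $3$-regular graph on $n$ vertices has the same Gromov--Hausdorff--Prokhorov scaling limit as that of the complete graph, up to a factor $6^{1/3}$. We give a short proof of this theorem, for both the configuration model and the uniform simple graph.

We realize the $3$-regular graph as the kernel of a stopped Erd\H{o}s--R\'enyi process on $n^6$ vertices, and show that the two trees are then close with high probability. The main observation is that the lengths of the kernel edges in the tree are independent, given the tree and the weights of the edges outside it. The argument is discrete, and it uses no scaling limit other than the one for the complete graph.
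\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G$ be a finite connected multigraph whose edges carry distinct weights. Its minimal spanning tree (MST) is the spanning tree of least total weight. This tree depends only on the order of the weights, so all i.i.d.\ continuous weights give it the same law.

The most studied case is the complete graph $K_N$ on $[N]=\{1,\dots,N\}$. Frieze \cite{Frieze} found the limit of the total weight of its MST. Addario-Berry, Broutin and Reed \cite{ABR} showed that the diameter of the tree has order $N^{1/3}$. The scaling limit was then obtained by Addario-Berry, Broutin, Goldschmidt and Miermont.

\begin{thm}[\cite{ABGM}, Theorem 1.1]\label{thm:complete}
Let $T_N$ be the MST of $K_N$, with its graph distance and the uniform probability measure on its vertices. There is a random compact metric measure space $\cM$ such that $N^{-1/3}T_N\weakc\cM$ in the Gromov--Hausdorff--Prokhorov (GHP) topology.
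\end{thm}

Broutin and Marckert \cite{BM} have since constructed $\cM$ explicitly. The same limit is expected for many other graphs, and Addario-Berry and Sen \cite{AS} proved this for random $3$-regular graphs. We know of no other proof of their theorem. Their argument passes through the continuum twice. It first recovers $\cM$ by cutting the cycles of a continuum random graph with a prescribed, large number of cycles. It then identifies the metric by means of the scaling limit of critical percolation on the configuration model.

In this paper we compare the two discrete trees directly. From the literature we use Theorem~\ref{thm:complete}, two estimates from its proof, and classical facts about random graphs. These are stated in Section~\ref{sec:known}. No result of \cite{AS} is used.

Several ideas, however, do come from \cite{AS}: to find the $3$-regular graph inside the Erd\H{o}s--R\'enyi graph, to stop the process at a prescribed number of cycles, to cut exponential edge lengths at Poisson times, and, following \cite{ABGM}, to control the mass measure by exchangeability. The savings come from four other steps.
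\begin{enumerate}[(i)]
\item We stop according to the excess of all complex components together, as in \cite{JKLP}. This quantity skips no value, and the law of the stopped core can be written down at once.
\item An exact description of the edge lengths given the tree (Lemma~\ref{lem:lengths}) reduces the comparison of the metrics to a Chernoff bound. It replaces the scaling limits of critical random graphs.
\item Both mass measures live on one tree, where a variance bound compares them.
\item Changing boundedly many edges does not affect the limit. The result for simple graphs then follows by inclusion--exclusion.
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{sec:models} defines the models and Section~\ref{sec:results} states the results. Section~\ref{sec:defs} contains notation and the results we quote. Section~\ref{sec:mst} gives three elementary lemmas. We outline the argument in Section~\ref{sec:idea}, carry it out in Section~\ref{sec:proofs}, and comment on it in Section~\ref{sec:disc}.

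\subsection{Random graph models}\label{sec:models}
Give the edges of $K_N$ i.i.d.\ weights $W_e$, uniform on $[0,N]$, and let $T=T_N$ be the resulting MST. For $t\ge-1$, let $G_t$ be the graph on $[N]$ formed by the edges with $W_e\le 1+t$. This is the \emph{Erd\H{o}s--R\'enyi process}; the edge probability at time $t$ is $(1+t)/N$.

For even $n$, attach three half-edges to each vertex of $[n]$ and pair the $3n$ half-edges uniformly at random. The resulting multigraph $\cG_{n,3}$ is the \emph{$3$-regular configuration model}. Conditioned to be simple, it is the \emph{uniform simple $3$-regular graph} $\overline\cG_{n,3}$.

\section{Main results}\label{sec:results}

\noindent{\bf Convention.} A finite tree is viewed as a metric measure space by giving its vertex set the graph distance and the uniform probability measure. The space $aX$ is $X$ with distances multiplied by $a$. The MST of an unweighted graph is that of its largest component under i.i.d.\ continuous weights.

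\medskip

The following three theorems are Theorems 2.1--2.3 of \cite{AS}. In the first two, $n\to\infty$ through even integers.

\begin{thm}[Configuration model]\label{thm:cm}
The MST $M_n$ of $\cG_{n,3}$ satisfies $n^{-1/3}M_n\weakc 6^{1/3}\cM$ in the GHP topology.
\end{thm}

\begin{thm}[Simple graph]\label{thm:simple}
The MST $\overline M_n$ of $\overline\cG_{n,3}$ satisfies $n^{-1/3}\overline M_n\weakc 6^{1/3}\cM$ in the GHP topology.
\end{thm}

\begin{thm}\label{thm:atoms}
Almost surely, the measure of $\cM$ has no atoms.
\end{thm}

\begin{rem}
We prove Theorem~\ref{thm:cm} by coupling $M_n$ with $T_N$, for $N=n^6$, so that
\begin{equation}\label{eq:goal}
\dghp\big((6n)^{-1/3}M_n,\ N^{-1/3}T_N\big)\probc0 .
\end{equation}
\end{rem}

\section{Definitions and known results}\label{sec:defs}

\subsection{Notation}
We write ``whp'' for ``with probability tending to one'', and use $o_P$ and $O_P$ as usual. Objects that are defined only whp may be defined arbitrarily elsewhere. For a vertex set $V$, the graph $G[V]$ is induced by $V$, and $G-V$ is induced by its complement. The uniform probability measure on $V$ is $\unif_V$. We use the same letter for a subgraph and its vertex set when no confusion can arise.

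\subsection{The GHP topology}
The distance $\dghp$ between two compact metric spaces with probability measures is the infimum, over isometric embeddings into a common space, of the Hausdorff distance between the sets plus the Prokhorov distance $\dpr$ between the measures; see \cite{Miermont,ABGM}. Changing a metric by at most $\delta$ in supremum norm moves the space by at most $\delta$.

Theorem~\ref{thm:complete} has three standard consequences. First, $\diam T=O_P(N^{1/3})$. Second, for fixed $\delta>0$, the tree $T$ is covered by $O_P(1)$ sets of diameter at most $\delta N^{1/3}$. Third, the rescaled distance between two independent uniform vertices of $T$ converges in law to the distance between two independent samples from $\cM$.

\subsection{Cores and kernels}\label{sec:cores}
A component of a graph is \emph{complex} if it has more edges than vertices. The \emph{core} is obtained from the union of the complex components by repeatedly deleting vertices of degree one. The \emph{excess} is the number of edges of the core minus its number of vertices.

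The core increases with the graph. A path between two vertices of the core stays in the core. An edge of a complex component is outside the core exactly when it is a bridge with a tree on one side. Deleting an edge of the core lowers the excess by one, and deleting any other edge leaves the core unchanged.

A core with maximum degree $3$ and excess $n/2$ has exactly $n$ vertices of degree $3$. It is a subdivision of a $3$-regular multigraph on these vertices, called its \emph{kernel}. The path that replaces a kernel edge $e$ is the \emph{chain} of $e$.

\subsection{Known results}\label{sec:known}
For $\lambda>0$, put $\alpha=\lambda N^{-1/3}$ and let $H$ be the largest component of $G_\alpha$, with ties broken by smallest label. Let $h=\max_v d_T(v,H)$, and let $\Delta$ be the largest number of vertices in a component of $T-H$.

\begin{thm}[\cite{ABR}; \cite{ABGM}, Lemmas 4.5 and 4.11]\label{thm:pendant}
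For every $\delta>0$,
\[
\lim_{\lambda\to\infty}\limsup_{N\to\infty}\ \pr\big(h>\delta N^{1/3}\ \text{ or }\ \Delta>\delta N\big)=0 .
\]
\end{thm}

From now on, $\lambda=\lambda(N)\le\log N$ is an integer sequence tending to infinity. By Theorem~\ref{thm:pendant}, whenever it does so slowly enough,
\begin{equation}\label{eq:pendant}
h=o_P(N^{1/3})\qquad\text{and}\qquad \Delta=o_P(N).
\end{equation}
We always choose $\lambda$ so that \eqref{eq:pendant} holds.

\begin{thm}[\cite{L90,L91}; see also \cite{JLR}, Chapter 5, and \cite{DKLP}, Theorem 1]\label{thm:giant}
Let $t>0$ satisfy $t^3N\to\infty$ and $t^4N\to0$. Then whp the largest component of $G_t$ is its only complex component. It has $(2+o(1))tN$ vertices and excess $(\frac23+o(1))t^3N$. Its core has $(2+o(1))t^2N$ vertices and maximum degree $3$.
\end{thm}

\begin{thm}[\cite{Bol,FH}; see also \cite{JLR}, Chapter 9]\label{thm:classical}
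Whp $\cG_{n,3}$ is connected. If $Z$ is its number of loops plus its number of pairs of parallel edges, then $\E\binom Zj\to 2^j/j!$ for every fixed $j\ge0$.
\end{thm}

\section{Properties of minimal spanning trees}\label{sec:mst}

We use the following standard facts about a graph $G$ with distinct weights.
\begin{enumerate}[(M1)]
\item An edge is missing from the minimal spanning forest exactly when it is the heaviest edge of some cycle.
\item A spanning tree is the MST exactly when each of its edges is the lightest edge of $G$ joining the two parts into which it splits the tree.
\item If $S$ is a component of the subgraph of edges of weight at most $u$, then the MST of $G$ restricts to the MST of $S$.
\item If the MST induces a connected graph on $V$, then this graph is the MST of $G[V]$, and the remaining edges form the MST of $G$ with $V$ contracted to a point.
\end{enumerate}

\subsection{Edge lengths given the tree}\label{sec:lengths}
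Let $G$ be a finite multigraph. Give its edges i.i.d.\ $\mathrm{Exponential}(1)$ \emph{lengths} $X_e$. Given the lengths, run on each edge $e$ an independent Poisson process of rate $X_e$, and let $\zeta_e$ be its first point. Define the \emph{weight} of $e$ to be $U_e=1/(1+\zeta_e)$. The pairs $(X_e,U_e)$ are i.i.d., and for $0<u\le1$,
\begin{equation}\label{eq:joint}
\pr(X_e\in dx,\ U_e\le u)=e^{-x}e^{-x(1/u-1)}\,dx=e^{-x/u}\,dx .
\end{equation}
So $U_e$ is uniform on $[0,1]$, and given $U_e\le u$, the length $X_e$ is exponential with mean $u$. This computation also appears in \cite[Section 6.4]{AS}. Write $G(u)$ for the subgraph of edges with $U_e\le u$, and call its components \emph{clusters}.

Suppose $G$ is connected, and let $M$ be its MST for the weights $U_e$. For $e\in M$, let $\theta_e$ be the least weight of an edge other than $e$ that joins the two components of $M\setminus e$. Set $\theta_e=1$ if there is no such edge.

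\begin{lem}\label{lem:lengths}
\begin{enumerate}[\upshape(a)]
\item Given $M$ and $(U_f)_{f\notin M}$, the lengths $X_e$, $e\in M$, are independent and exponential, with means $\theta_e$.
\item For $e\in M$ and $u<1$, we have $\theta_e\le u$ if and only if $e$ lies on a cycle of $G(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix a spanning tree $R$ and define $\theta_e$, $e\in R$, with $R$ in place of $M$. These numbers depend only on the weights outside $R$. By (M2), $M=R$ exactly when $U_e<\theta_e$ for all $e\in R$. Given the weights outside $R$, this is a separate condition on each pair $(X_e,U_e)$, so \eqref{eq:joint} gives the claim.

(b) A cycle through $e$ contains another edge joining the two components of $M\setminus e$. Conversely, such an edge $f$ forms with $M$ a cycle through $e$, and $f$ is the heaviest edge of that cycle by (M1).
\end{proof}

The thresholds $\theta_e$ are well known. They are the variables $Z(e)$ of Lyons, Peres and Schramm \cite{LPS}, and a similar product form is used by Makowiec \cite{Mak} to compute inclusion probabilities.

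\subsection{Near-critical clusters}

\begin{lem}\label{lem:cluster}
Let $p\to1/2$. Uniformly over multigraphs $G$ of maximum degree $3$ and vertices $v$, the cluster of $v$ in $G(p)$ has size $O_P(1)$. In particular, the largest cluster of $\cG_{n,3}(p)$ has size $o_P(n)$.
\end{lem}

\begin{proof}
The size of the cluster is stochastically dominated by that of the root cluster in the $3$-regular tree, which is almost surely finite at $p=1/2$. This gives the first claim. Hence the expected number of vertices in clusters larger than $\sqrt n$ is $o(n)$.
\end{proof}

\subsection{Attachment points}\label{sec:attach}
Let $V\subseteq[N]$ be a nonempty set determined by the weights on $K_N$. A \emph{reshuffling} permutes the weights $(W_{uv})_{v\in V}$, separately for each $u\notin V$. Call $V$ \emph{stable} if no reshuffling changes it. For example, $H$ is stable, because reshuffling changes no component of $G_\alpha$.

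For stable $V$, let $\cF_V$ be the $\sigma$-field generated by $V$, the weights of the edges with both or neither endpoint in $V$, and the unordered sets $\{W_{uv}:v\in V\}$ for $u\notin V$. Thus $\cF_V$ records everything that reshuffling leaves unchanged. The next lemma is a form of the exchangeability used in \cite[Section 4.4]{ABGM} and \cite[Section 6.8]{AS}.

\begin{lem}\label{lem:attach}
Let $V$ be stable, and restrict to an event in $\cF_V$ on which $T[V]$ is connected. Then $T[V]$ and $T-V$ are $\cF_V$-measurable. Given $\cF_V$, the components of $T-V$ are attached to independent uniform vertices of $V$.
\end{lem}

\begin{proof}
Measurability follows from (M4). So does the fact that each component of $T-V$ is attached through an $\cF_V$-measurable vertex $u$, by the lightest edge from $u$ to $V$. For each fixed set $A$, reshuffling at $A$ preserves the law of the weights and the event $\{V=A\}$. So, given $\cF_V$, the weights $\{W_{uv}:v\in V\}$ are assigned to the vertices of $V$ uniformly, and independently for different $u$.
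\end{proof}

\section{Idea of proof}\label{sec:idea}

At a small positive time $\eps$, the kernel of the Erd\H{o}s--R\'enyi graph is a $3$-regular configuration model on about $\frac43\eps^3N$ vertices, and its chains have lengths close to $X_e/\eps$. We stop when the kernel has exactly $n$ vertices. The kernel edges whose chains lie in $T$ then form a copy $M$ of $M_n$.

The lengths are not independent of $M$, since a long chain is more likely to contain a heavy edge. Lemma~\ref{lem:lengths} describes this dependence exactly: an edge of $M$ has mean length $\theta_e$. On any path, all but $o(n^{1/3})$ of the $\theta_e$ are close to $1/2$. Smaller values are rare because subcritical percolation has few cycles. Larger values are rare because almost all of a path in $T$ lies on cycles that appeared long before time $\eps$. Thus $d_T\approx d_M/(2\eps)$, and the relation $(2\eps)^3N=6n$ explains the constant.

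As for the measures, the vertices of $K_N$ and the vertices of the kernel both sit in small trees attached to $H$ at independent uniform points. So both uniform measures are close to $\unif_H$.

\section{Proofs of Theorems \ref{thm:cm}, \ref{thm:simple} and \ref{thm:atoms}}\label{sec:proofs}

\subsection{Convergence of the MST of $\cG_{n,3}$}
Put
\[
N=n^6,\qquad m=3n/2,\qquad \eps=\big(3n/(4N)\big)^{1/3}.
\]
Then $\frac23\eps^3N=n/2$ and $2\eps N^{1/3}=(6n)^{1/3}$. Also $\eps\asymp n^{-5/3}$, so $\eps^4N\to0$ and $\alpha=o(\eps)$.

The excess of $G_t$ increases by steps of one. Let $\tau$ be the time at which it reaches $n/2$. Let $C$ be the core of $G_\tau$, and let $L$ be its number of edges. Apply Theorem~\ref{thm:giant} at the times $(1\pm\delta)\eps$, for small fixed $\delta$. Since the core increases with time, whp $C$ has maximum degree $3$, and
\begin{equation}\label{eq:tau}
\tau=(1+o_P(1))\,\eps,\qquad L=(1+o_P(1))\,m/\eps\asymp n^{8/3}.
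\end{equation}
Let $B$ be the set of vertices of degree $3$ in $C$, which we identify with $[n]$ in increasing order. Let $\ell_e$ be the number of edges in the chain of a kernel edge $e$.

Write $\cG=\cG_{n,3}$, equip it with lengths and weights as in Section~\ref{sec:lengths}, and let $M$ be its MST. Theorem~\ref{thm:cm} follows from three propositions.

\begin{prop}\label{prop:coupling}
There are a coupling of $(\cG,X,U)$ with the weights on $K_N$, and a deterministic sequence $p\downarrow1/2$, with the following properties.
\begin{enumerate}[\upshape(a)]
\item Whp $\cG$ is the kernel of $C$, $T\cap C$ is a spanning tree of $C$, and $M$ consists of the kernel edges whose chains lie in $T$.
\item Whp $U_e\le p$ for every $e$ whose chain lies in $G_{2\alpha}$.
\item $\sum_e|\eps\ell_e-\kappa X_e|=o_P(n^{1/3})$ for some random $\kappa\probc1$.
\end{enumerate}
\end{prop}

The next two propositions refer to this coupling. Prokhorov distances on $[N]$ are taken in the metric $N^{-1/3}d_T$, and we write $\mu=\unif_{[N]}$ and $\nu=\unif_B$.

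\begin{prop}\label{prop:dist}
\begin{enumerate}[\upshape(a)]
\item $\max_{v\in[N]}d_T(v,B\cap H)=o_P(N^{1/3})$.
\item $\max_{u,v\in B}\big|N^{-1/3}d_T(u,v)-(6n)^{-1/3}d_M(u,v)\big|\probc0$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:mass}
$\dpr(\mu,\nu)\probc0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:cm}]
By Propositions~\ref{prop:dist}(a) and~\ref{prop:mass}, the space $(B,N^{-1/3}d_T,\nu)$ is at GHP distance $o_P(1)$ from $N^{-1/3}T$. By Proposition~\ref{prop:dist}(b), it is at distance $o_P(1)$ from $(6n)^{-1/3}M$. This proves \eqref{eq:goal}, and Theorem~\ref{thm:complete} finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:coupling}}\label{sec:coupling}

\noindent{\bf The law of $C$.}
Let $\Gamma$ be a graph on a set $V\subseteq[N]$ that is its own core and has excess $n/2$. Let $w$ be the largest weight on $\Gamma$. An edge raises the excess exactly when it belongs to the new core. So $C=\Gamma$ if and only if $\Gamma$ is the core of $G_{w-1}$. This happens if and only if both of the following hold.
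\begin{enumerate}[(i)]
\item Every edge inside $V$ that is not in $\Gamma$ has weight greater than $w$.
\item Take the edges of weight at most $w$ that are not inside $V$, and contract $V$ to a point. Then the component of this point is a tree, and no other component is complex.
\end{enumerate}
Reshuffling affects neither condition, so the vertex set of $C$ is stable, and $C$ itself is unchanged by reshuffling.

Given the weights on $\Gamma$, the probability of (i) and (ii) depends only on $w$ and $|V|$. Hence, given $L$ and $\tau$, the graph $C$ is uniform among the possible graphs with $L$ edges. A uniformly chosen edge of $C$ has weight $1+\tau$, and the others have independent uniform weights in $[0,1+\tau]$.

\smallskip\noindent{\bf The coupling.}
Condition on $L$ and on $C$ having maximum degree $3$. Number the half-edges at each vertex of $B$ uniformly at random, so that the kernel becomes a pairing. List the edges of $C$ from heaviest to lightest, and let $e_i$ be the kernel edge whose chain contains the $i$th one.

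Consider a pairing and a vector $(\ell_e)$ of nonnegative integers with sum $L$. Call them \emph{valid} if all $\ell_e\ge1$ and the corresponding subdivision is a simple graph. The number of ways to label the subdivision with elements of $[N]$ is the same for all valid choices. So the kernel and $(\ell_e)$ are uniform among valid choices. Given them, the word $(e_1,\dots,e_L)$ is uniform among the words in which each $e$ occurs $\ell_e$ times.

Now take $\cG$, $X$ and the Poisson processes independent of $L$. Put $\Sigma=\sum_eX_e$, and let $e_i'$ be the edge carrying the $i$th point in time. Given $\cG$ and $X$, the $e_i'$ are i.i.d.\ with law $(X_e/\Sigma)_e$. By the Dirichlet integral, given $\cG$, a word of length $L$ with letter counts $(\ell_e)$ has probability
\[
\E\prod_e(X_e/\Sigma)^{\ell_e}=\frac{(m-1)!\,\prod_e\ell_e!}{(L+m-1)!}.
\]
So all count vectors are equally likely, and given the counts, the word is uniform. Therefore the kernel and $(e_i)_{i\le L}$ have the law of $\cG$ and $(e_i')_{i\le L}$ conditioned to be valid.

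Under the uniform law on count vectors, a given count takes any given value with probability at most $m/L$. Validity holds when all counts are at least $3$, so it fails with probability at most $3m^2/L$, which is $o_P(1)$ by \eqref{eq:tau}. We can thus couple, keeping $L$ independent of $\cG$, $X$ and the Poisson processes, so that whp $\cG$ is the kernel and $e_i=e_i'$ for all $i\le L$.

\smallskip\noindent{\bf The three properties.}
(a) Whp $\cG$ is connected, and hence so is $C$. By (M3), $T\cap C$ is then the MST of $C$. The heaviest edge in the chain of $e$ outweighs that in the chain of $f$ exactly when $e$ occurs before $f$ in the word, that is, when $U_e>U_f$. So by (M1), the chain of $e$ has an edge outside $T$ exactly when $e\notin M$.

(b) Let $J$ be the number of edges of $C$ with weight above $1+2\alpha$. Given $L$ and $\tau>2\alpha$, the variable $J-1$ is binomial with parameters $L-1$ and $(\tau-2\alpha)/(1+\tau)$. By \eqref{eq:tau}, $J=(1+o_P(1))m$. The Poisson processes have total rate $\Sigma=(1+o_P(1))m$, so their $J$th point comes at time $1+o_P(1)$. If the chain of $e$ lies in $G_{2\alpha}$, then $e$ is not among $e_1,\dots,e_J$. All such $e$ therefore have $\zeta_e\ge1-o_P(1)$, and so $U_e\le\frac12+o_P(1)$, with one error term for all of them. Take $p\downarrow1/2$ slowly enough.

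(c) Given $L$ and $X$, the number of occurrences of $e$ in $(e_i')_{i\le L}$ is binomial with mean $LX_e/\Sigma$. The sum over $e$ of the standard deviations is at most $\sum_e\sqrt{LX_e/\Sigma}\le\sqrt{mL}$. Hence $\sum_e|\ell_e-LX_e/\Sigma|=O_P(n^{11/6})$. Multiply by $\eps$ and take $\kappa=\eps L/\Sigma$. \qed

\subsection{Proof of Proposition~\ref{prop:dist}}
Call an edge of $T$ \emph{cyclic} if it belongs to $H$ and lies on a cycle of $G_{2\alpha}$.

\begin{lem}\label{lem:cyclic}
The largest number of non-cyclic edges on a path of $T$ is $o_P(N^{1/3})$.
\end{lem}

\begin{proof}
By (M3), $T\cap H$ is a subtree. So on any path of $T$, the edges outside $H$ are among the first $h$ and the last $h$. Let $k$ be the largest number of bridges of $G_{2\alpha}$ on a path of $G_{2\alpha}$. Every path of $T$ then has at most $2h+k$ non-cyclic edges. By \eqref{eq:pendant}, it suffices to show that $k=o_P(N^{1/3})$.

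Fix $\delta>0$ and let $r=\lceil\delta N^{1/3}\rceil$. Looking only at the unweighted graph $G_{2\alpha}$, choose a path with $k$ bridges, and call them $b_1,\dots,b_k$ in order. The path of $T$ with the same endpoints lies in $G_{2\alpha}$ by (M3), so it crosses these bridges in the same order. If $k\ge3r$ and $h\le r$, then $b_{r+1},\dots,b_{2r}$ lie in $H$, and so have weights at most $1+\alpha$. But given $G_{2\alpha}$, its edge weights are independent and uniform on $[0,1+2\alpha]$. Hence
\[
\pr(k\ge3r)\le\pr(h>r)+\Big(\frac{1+\alpha}{1+2\alpha}\Big)^r\le\pr(h>r)+e^{-\lambda\delta/2}\to0 .\qedhere
\]
\end{proof}

Whp $H$ is complex and $\tau>2\alpha$. Then $B\cap H\neq\emptyset$, and every cycle of $G_{2\alpha}$ that meets $H$ lies in $C$ and is a union of chains. In particular, cyclic edges lie in $C$. By Proposition~\ref{prop:coupling}(b) and Lemma~\ref{lem:lengths}(b), whp
\begin{equation}\label{eq:cyclic}
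\theta_e\le p\quad\text{for every $e\in M$ whose chain contains a cyclic edge.}
\end{equation}

\smallskip\noindent{\bf Proof of (a).}
Consider the path in $T$ from $v$ to the nearest vertex of $B\cap H$. Both $T\cap H$ and $T\cap C$ are subtrees containing its last vertex, so its edges in $H\cap C$ form a final segment. This segment meets $B$ only at its end, so it lies in one chain. Thus the path has at most $\max_e\ell_e$ cyclic edges. Since $\max_eX_e=O_P(\log n)$, Proposition~\ref{prop:coupling}(c) gives $\max_e\ell_e=o_P(N^{1/3})$. Now apply Lemma~\ref{lem:cyclic}.

\smallskip\noindent{\bf Proof of (b).}
For a set $Q$ of edges of $M$, write $\ell(Q)$, $X(Q)$ and $\theta(Q)$ for the sums of $\ell_e$, $X_e$ and $\theta_e$ over $Q$. Let $q=\frac12-n^{-1/6}$. For a path $P$ of $M$, put
\[
P_+=\{e\in P:\theta_e>p\},\qquad P_-=\{e\in P:\theta_e\le q\}.
\]
All estimates below are uniform in $P$.

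If $P$ joins $u$ and $v$, then $d_T(u,v)=\ell(P)$ by Proposition~\ref{prop:coupling}(a). So $\ell(P)\le\diam T=O_P(N^{1/3})$. By \eqref{eq:cyclic} and Lemma~\ref{lem:cyclic}, $\ell(P_+)=o_P(N^{1/3})$. Proposition~\ref{prop:coupling}(c) turns these bounds into
\begin{equation}\label{eq:X}
X(P)=O_P(n^{1/3}),\qquad X(P_+)=o_P(n^{1/3}),\qquad \eps\ell(P)=X(P)+o_P(n^{1/3}).
\end{equation}

Next we replace $X$ by $\theta$. Condition on $\cG$, $M$ and $(U_f)_{f\notin M}$. This fixes all the sets $P$ and $P_+$, and there are at most $2n^2$ of them. By Lemma~\ref{lem:lengths}(a), the $X_e$, $e\in M$, are independent, and for $|s|\le1/2$ the conditional mean of $e^{s(X_e-\theta_e)}$ is $e^{-s\theta_e}/(1-s\theta_e)\le e^{s^2\theta_e}$. Markov's inequality with $s=\pm n^{-1/8}$ shows that each such set $Q$ satisfies
\[
|X(Q)-\theta(Q)|\le n^{-1/8}\theta(Q)+n^{1/4}
\]
except with probability $2\exp(-n^{1/8})$. So whp they all do. With \eqref{eq:X}, this gives
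\begin{equation}\label{eq:theta}
\theta(P)=O_P(n^{1/3}),\qquad |P_+|\le2\theta(P_+)=o_P(n^{1/3}),\qquad \eps\ell(P)=\theta(P)+o_P(n^{1/3}).
\end{equation}

Finally, the edges of $P_-$ lie on cycles of $\cG(q)$, by Lemma~\ref{lem:lengths}(b). For $j\le n$, the expected number of cycles of length $j$ in $\cG$ is
\[
\frac1{2j}\prod_{i=0}^{j-1}\frac{6(n-i)}{3n-1-2i}\le\frac{2^j}{j}.
\]
So the expected number of edges on cycles of $\cG(q)$ is at most $\sum_j(2q)^j\le n^{1/6}$, and $|P_-|=O_P(n^{1/6})$. It follows that $|P|\le|P_-|+\theta(P)/q=O_P(n^{1/3})$, and then
\[
\big|\theta(P)-\tfrac12|P|\big|\le(p-q)|P|+|P_+|+|P_-|=o_P(n^{1/3}).
\]
Together with \eqref{eq:theta}, this says that $2\eps\,d_T(u,v)=d_M(u,v)+o_P(n^{1/3})$. Divide by $2\eps N^{1/3}=(6n)^{1/3}$. \qed

\subsection{Proof of Theorem~\ref{thm:atoms}}\label{sec:atoms}
In this subsection only, $N$ is arbitrary and $\lambda$ is ours to choose. Let $x$ and $y$ be independent uniform vertices of $[N]$. We claim that
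\begin{equation}\label{eq:two}
\pr\big(d_T(x,y)\le r\big)\to0\qquad\text{for every integer sequence }r=o(N^{1/3}).
\end{equation}
Choose $\lambda$ growing so slowly that $\alpha r\le1$. Let $Y$ be the number of ordered pairs of vertices at distance at most $r$ in $G_\alpha$. Counting paths gives
\[
\E Y\le N\sum_{j=0}^r(1+\alpha)^j\le eN(r+1)=o(N^{4/3}).
\]
If $x$ and $y$ lie in different components of $T-H$, then the path between them passes through the two attachment points. So Lemma~\ref{lem:attach} gives
\[
\pr\big(d_T(x,y)\le r\mid\cF_H\big)\le\frac{2|H|}N+\frac\Delta N+\frac Y{|H|^2}.
\]
By Theorem~\ref{thm:giant}, $|H|=(2+o_P(1))\lambda N^{2/3}$. With \eqref{eq:pendant}, this proves \eqref{eq:two}.

If $\cM$ had an atom with positive probability, two independent samples from it would coincide with some probability $c>0$. Then $\liminf_N\pr(d_T(x,y)<\delta N^{1/3})\ge c$ for every $\delta>0$. Letting $\delta\to0$ slowly contradicts \eqref{eq:two}. \qed

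\subsection{Proof of Proposition~\ref{prop:mass}}
Call a random probability measure $\rho$ on $[N]$ \emph{diffuse} if
\[
\max\{\rho(A):\diam A\le r\}\probc0\qquad\text{for every }r=o(N^{1/3}),
\]
where diameters are measured in $T$. The same then holds for random $r=o_P(N^{1/3})$. A measure at Prokhorov distance $o_P(1)$ from a diffuse measure is diffuse. The measure $\mu$ is diffuse by \eqref{eq:two}, because $\mu(A)^2\le\pr(d_T(x,y)\le r\mid T)$ whenever $\diam A\le r$.

\begin{lem}\label{lem:equi}
Let $V$ be the vertex set of $H$ or of $C$. Let $\rho$ be diffuse, with $\rho(V)\probc0$. Suppose that whp the restriction of $\rho$ to $[N]\setminus V$ equals an $\cF_V$-measurable measure. Then $\dpr(\rho,\unif_V)\probc0$.
\end{lem}

\begin{proof}
In the case of $C$, restrict to the event that $C$ is connected, which is in $\cF_V$ and holds whp. Then Lemma~\ref{lem:attach} applies. Since $B\cap H\subseteq V$, every vertex is within distance $o_P(N^{1/3})$ of $V$, by Proposition~\ref{prop:dist}(a). So the components of $T-V$ have maximal diameter $o_P(N^{1/3})$. Their $\rho$-masses $a_i$, which we may take to be $\cF_V$-measurable, therefore satisfy $\max_ia_i\probc0$ and $\sum_ia_i\probc1$.

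Fix $\delta>0$. By a rule depending only on $T[V]$, partition $V$ into as few sets $A_1,\dots,A_k$ of diameter at most $\delta N^{1/3}$ as possible. By Theorem~\ref{thm:complete}, $k=O_P(1)$. Let $Y_j$ be the total mass of the components attached to $A_j$. Given $\cF_V$, it has mean $\unif_V(A_j)\sum_ia_i$ and variance at most $\sum_ia_i^2$. By Chebyshev's inequality, $\sum_j|Y_j-\unif_V(A_j)|\probc0$. Hence $\dpr(\rho,\unif_V)\le\delta+o_P(1)$.
\end{proof}

The lemma applies to $\rho=\mu$ with both choices of $V$. So $\mu$ is at Prokhorov distance $o_P(1)$ from both $\unif_H$ and $\unif_C$, and in particular $\unif_C$ is diffuse. It remains to check the three hypotheses of the lemma for $\rho=\nu$ and $V=H$.

\smallskip\noindent{\bf The measure $\nu$ is diffuse.}
Fix $\delta\in(0,1)$. Whp fewer than $\delta n/2-1$ of the $3n/2$ lengths $X_e$ are below $\delta/4$. Then any $\delta n-1$ or more edges have total length at least $\delta^2n/8$. Now let $A\subseteq B$ have $\nu(A)\ge\delta$. The subtree of $T$ spanned by $A$ lies in $C$, has the same diameter as $A$, and contains at least $\delta n-1$ whole chains. By Proposition~\ref{prop:coupling}(c) and \eqref{eq:tau}, whp every such subtree has $\unif_C$-measure at least $\delta^2/13$. Since $\unif_C$ is diffuse, so is $\nu$.

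\smallskip\noindent{\bf The mass $\nu(H)$ is small.}
A path in $H$ between two vertices of $B$ lies in $C$, so it is a union of chains contained in $G_\alpha$. By Proposition~\ref{prop:coupling}(b), whp
\begin{equation}\label{eq:onecluster}
B\cap H\ \text{ lies in a single cluster of }\cG(p).
\end{equation}
Lemma~\ref{lem:cluster} now gives $\nu(H)\probc0$.

\smallskip\noindent{\bf Measurability.}
Whp $H$ is complex and $\tau>\alpha$, and this event is in $\cF_H$. On it, for $t\ge\alpha$, the vertices of $H$ induce a connected complex subgraph of $G_t$. So reshuffling changes neither the vertex set nor the number of edges of any component of $G_t$, and it leaves $\tau$ unchanged. It also does not affect whether an edge with an endpoint outside $H$ is a bridge with a tree on one side, since that side cannot contain $H$. So it preserves the degree in $C$ of every vertex outside $H$. Thus $B\setminus H$ is $\cF_H$-measurable on this event.

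\smallskip
Lemma~\ref{lem:equi} gives $\dpr(\nu,\unif_H)\probc0$, which completes the proof. \qed

\subsection{Convergence of the MST of $\overline\cG_{n,3}$}
We first show that boundedly many edges make no difference.

\begin{lem}\label{lem:stable}
Fix $k$. Let $\cG'$ be a random pairing of the same half-edges as $\cG=\cG_{n,3}$, coupled with $\cG$ so that at most $k$ of its pairs are not in $\cG$. If $\cG'$ is connected whp, then its MST $M'$ satisfies $n^{-1/3}M'\weakc6^{1/3}\cM$.
\end{lem}

\begin{proof}
In the coupling of Proposition~\ref{prop:coupling}, consider the cluster in \eqref{eq:onecluster}. By Proposition~\ref{prop:dist}, every vertex of $M$ is within distance $o_P(n^{1/3})$ of it. Since $\nu$ is diffuse, there are deterministic $g=o(n^{1/3})$ and $s=o(n)$ such that the following holds whp.
\begin{quote}
There is a cluster $S$ of $\cG(p)$ such that every component of $M-S$ has diameter at most $g$ and at most $s$ vertices.
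\end{quote}
This statement involves only $\cG$ and its weights, so we may now forget that coupling. As $M-S$ has at most $3|S|$ components, $|S|\ge n/(1+3s)\to\infty$.

Given $\cG$ and $\cG'$, put i.i.d.\ uniform weights on the pairs of $\cG\cup\cG'$. At most $2k$ vertices meet a pair that belongs to only one of the two graphs. By Lemma~\ref{lem:cluster}, their clusters in $\cG(p)$ have size $O_P(1)$, so whp none of them is in $S$. Then $S$ is also a cluster of $\cG'(p)$, with the same edges. By (M3), $M$ and $M'$ contain the same spanning tree of $S$.

By (M1), both $M\cap\cG'$ and $M'\cap\cG$ lie in the minimal spanning forest of $\cG\cap\cG'$. Each has at least $n-1-k$ edges, so the forest $M\cap M'$ has at most $2k+1$ components. Let $R$ be the one containing $S$. Each of the others lies in a component of $M-S$. So $R$ misses at most $2ks$ vertices, and in both $M$ and $M'$ every vertex is within distance $2k(g+1)$ of $R$. Hence $n^{-1/3}M$ and $n^{-1/3}M'$ are both at GHP distance $o_P(1)$ from $n^{-1/3}R$. Apply Theorem~\ref{thm:cm}.
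\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $F$ be a bounded continuous function on the GHP space. Put $\Phi=F(n^{-1/3}M_n)$ and $c=\E F(6^{1/3}\cM)$. Let $Z$ be as in Theorem~\ref{thm:classical}, and fix $j\ge0$.

The law of $\cG$ biased by $\binom Zj$ is a mixture of laws of $\cG$ conditioned to contain a prescribed set of at most $2j$ pairs. To condition a uniform pairing on containing $\{a,b\}$, use the usual switching: if the pair is absent, replace $\{a,a'\}$ and $\{b,b'\}$ by $\{a,b\}$ and $\{a',b'\}$. Doing this for each prescribed pair in turn produces a pairing $\cG'$ with the biased law and at most $4j$ pairs outside $\cG$. The variables $\binom Zj$ are bounded in $L^2$ by Theorem~\ref{thm:classical}, so $\cG'$ is connected whp by the Cauchy--Schwarz inequality. Lemma~\ref{lem:stable} gives
\[
\E\Big[\binom Zj\Phi\Big]\to c\,\frac{2^j}{j!}.
\]
The Bonferroni inequalities say that $\big|\ind_{\{Z=0\}}-\sum_{j<k}(-1)^j\binom Zj\big|\le\binom Zk$. Letting $n\to\infty$ and then $k\to\infty$, we obtain $\E[\Phi\ind_{\{Z=0\}}]\to ce^{-2}$. The case $F=1$ gives $\pr(Z=0)\to e^{-2}$. Therefore $\E F(n^{-1/3}\overline M_n)=\E[\Phi\mid Z=0]\to c$.
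\end{proof}

\section{Discussion}\label{sec:disc}

\noindent{\bf (a) Simple graphs.}
Janson \cite{Janson} showed, for general degree sequences, that $O_P(1)$ switchings turn the configuration model into an asymptotically uniform simple graph. Combined with the proof of Lemma~\ref{lem:stable}, his theorem could replace the inclusion--exclusion step. We preferred the direct argument because it needs only Theorem~\ref{thm:classical}.

\smallskip\noindent{\bf (b) Other degree sequences.}
Lemma~\ref{lem:lengths} holds on every graph, but Proposition~\ref{prop:coupling} relies on the kernel of a young giant component being $3$-regular. Our proof therefore does not settle the conjecture for general degree sequences in \cite[Section 7]{AS}. As explained there, what is missing in that setting is an analogue of Theorem~\ref{thm:pendant}.

\end{document}
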